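\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\C}{\widetilde{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Large Families of Non-uniform Projections of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^r$ be an irreducible nondegenerate complex curve with
arbitrary singularities. An $(r-2)$-plane is uniform if projection from it has
full symmetric monodromy on $C$. Pirola and Schlesinger proved that the
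non-uniform locus has codimension at least two. We prove that, for $r\ge5$,
each of its components of codimension at most $r/2$ consists of the subspaces
containing a fixed centre of non birational projection, and we list the
components of codimension two for every $r\ge3$. We also show that a general
hyperplane contains no non-uniform subspace at all, with exactly three
exceptions: for $r\ge3$, the rational normal curve and the rational curves of
degree $r+1$, and in $\PP^3$ the Barth--Moore sextic.
\end{abstract}

\maketitle

\section{Introduction}

Projection from an $(r-2)$-plane $L$ presents the normalization $\C$ of an
irreducible nondegenerate curve $C\subset\PP^r$ as a branched covering
$\pi_L:\C\to\PP^1$. One calls $L$ \emph{uniform} if the monodromy group of
$\pi_L$ is the full symmetric group on its sheets. By the uniform position
principle of Castelnuovo and Harris a general $L$ is uniform, and the problem
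is to describe the exceptions.

There is an evident source of them. Call a linear subspace $M$ of codimension
at least three \emph{non birational} if projection from $M$ does not map $C$
birationally onto its image. Let $\sigma(M)$ be the Schubert cycle of
$(r-2)$-planes containing $M$. It has codimension $2\dim M+2$ in the
Grassmannian $\GG=\GG(r-2,\PP^r)$, whose dimension is $2r-2$. A general
$L\in\sigma(M)$ is \emph{decomposable}, meaning that $\pi_L$ is a composition
of two maps of degree at least two. In particular it is not uniform.

Pirola and Schlesinger \cite{ps} proved that the non-uniform locus has
codimension at least two in $\GG$. For smooth curves in $\PP^3$ they showed
that a surface of non-uniform lines whose general member misses $C$ is a cycle
$\sigma(x)$, unless $C$ is rational of degree $3$, $4$ or $6$. Later work of
Cifani, Cuzzucoli, Moschetti and Serizawa \cite{cms,ccm,cm} has carried the
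case of plane curves over to hypersurfaces. For arbitrary curves in $\PP^r$ we
know of no improvement of the bound of \cite{ps}.

Our main result is that, once the cycles $\sigma(M)$ are set aside, the
codimension grows linearly with $r$. Here and below the singularities of $C$
are arbitrary, subspaces are allowed to meet $C$, and a \emph{family} is an
irreducible locally closed subvariety of $\GG$.

\begin{thm}\label{main}
Let $r\ge3$, and let $\Sigma$ be a family of non-uniform subspaces that is not
contained in $\sigma(M)$ for any non birational $M$. Then
\[
\dim\Sigma\le\max\Big\{r,\ \frac{6r-9}{4}\Big\},
\]
and $\dim\Sigma\le r$ if the general member of $\Sigma$ is decomposable.

Consequently, for $r\ge5$ the irreducible components of codimension at most
$r/2$ of the closure of the non-uniform locus are exactly the cycles
$\sigma(M)$, where $M$ is a minimal non birational subspace and
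$\dim M\le r/4-1$.
\end{thm}

The value $r$ is attained for every $r\ge4$. Thus the bound for decomposable
families is optimal for all $r\ge4$, and the general bound is optimal for
$r=4,5,6$. We do not know whether $\dim\Sigma\le r$ holds for indecomposable
families when $r\ge7$.

Say that a family is \emph{filling} if a general hyperplane contains one of its
members. For these families we obtain a complete list of curves. It includes
the \emph{Barth--Moore sextic} (see \cite{bm} and \cite[\S6]{ps}), the curve in
$\PP^3$ parametrized by
\begin{equation}\label{eq:bm}
z\longmapsto(z^2:z^4:z^6+2z:1-2z^5).
\end{equation}

\begin{thm}\label{filling}
The curve $C\subset\PP^r$ admits a filling family of non-uniform subspaces if
and only if $r\ge3$ and $C$ is projectively equivalent to
\begin{enumerate}
\item the rational normal curve; or
\item a rational curve of degree $r+1$; or
\item the Barth--Moore sextic.
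\end{enumerate}
In cases $(2)$ and $(3)$ every such family has dimension $r-1$ and its general
member is decomposable. In case $(1)$ it has dimension at most $r$, and
dimension $r-1$ if its general member is indecomposable.
\end{thm}

So for any other curve, \emph{every} pencil of hyperplanes through a general
hyperplane has full symmetric monodromy. What was known is that $C$ is rational
if it has a filling family of decomposable subspaces disjoint from it
\cite[Theorem 1.2]{ps}.

Theorem~\ref{filling} also settles when the bound of Pirola and Schlesinger is
attained.

\begin{thm}\label{two}
Let $r\ge3$, and let $\Sigma\subset\GG$ be an irreducible closed subvariety of
codimension two whose general member is not uniform. Then one of the following
holds:
\begin{enumerate}
\item $\Sigma=\sigma(x)$ for a non birational point $x$;
\item $r=3$ and $C$ is a twisted cubic, a rational quartic (smooth or not), or
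the Barth--Moore sextic;
\item $r=4$ and $C$ is the rational normal quartic.
\end{enumerate}
Each curve in $(2)$ and $(3)$ has exactly one such $\Sigma$ that is not of
type $(1)$.
\end{thm}

In Section~\ref{sec:nosimple} we treat filling families of projections without
simple branch points, by magnifying $C$ at a general point until it becomes a
rational normal curve. Decomposable filling families are studied in
Section~\ref{sec:dec}, starting from the use of uniform position made in
\cite[\S4]{ps}. This leaves rational curves of degree $r+3$, which we handle in
Section~\ref{sec:sextic} by a differential equation for their Wronskian.
Theorems~\ref{filling} and~\ref{two} are proved in Section~\ref{sec:proofs},
and Theorem~\ref{main} in Section~\ref{sec:main}. Section~\ref{sec:ex} contains
examples on the sharpness of the bounds.

The ground field is $\CC$. We write $\PP(V)$ for the space of one dimensional
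subspaces of $V$, and $R_m=H^0(\PP^1,\OO(m))$ for the space of binary forms of
degree $m$, which we also view as polynomials in $z$ of degree at most $m$.

\section{Preliminaries}\label{sec:prel}

Let $d$ be the degree of $C$, and let $V\subset H^0(\C,\OO(1))$ be the
$(r+1)$-dimensional space of linear forms. For an effective divisor $D$ on
$\C$, we denote by $V(-D)$ the subspace of sections vanishing on $D$. A linear
subspace of $\PP^r$ is identified with the space $U\subset V$ of its equations.
Let $K_U\subset\CC(\C)$ be the field generated by the ratios of elements of
$U$. We call $U$ \emph{birational} if $K_U=\CC(\C)$.

An $(r-2)$-plane is thus a \emph{pencil} $W\subset V$, that is, a line
$\PP(W)\subset\PP(V)$. If $B_W$ is its base divisor, the fibre of
$\pi_W:\C\to\PP(W)$ over $[s]$ is $\dv(s)-B_W$. A branch point is
\emph{simple} if its fibre has one double point and is otherwise reduced. Since
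a primitive permutation group containing a transposition is symmetric,
\begin{equation}\label{eq:dich}
\text{\em a non-uniform pencil is decomposable or has no simple branch point.}
\end{equation}

We freely replace a family $\Sigma$ by a dense open subset. In particular we
assume that $\Sigma$ is smooth, and that the degree, the ramification type and
the monodromy group of $\pi_W$ are constant on it. A tangent vector to $\Sigma$
at $W$ is a linear map $\tau:W\to V/W$. The family is filling when its lines
cover a dense subset of $\PP(V)$. Equivalently, $\tau\mapsto\tau(s)$ maps
$T_W\Sigma$ onto $V/W$ for general $W$ and $s\in W$. Hence a filling family has
dimension at least $r-1$, and contains a filling family of dimension $r-1$.

A general hyperplane section consists of $d$ distinct points, any $r$ of which
are linearly independent, and the variety of ordered transverse hyperplane
sections is irreducible \cite[Ch.~III, \S1]{acgh}. We use these facts in the
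following form.
\begin{enumerate}
\item[(U1)] If $B$ is a sum of $b\le r-1$ general points, then $V(-B)$ has
dimension $r+1-b$ and base divisor exactly $B$. It is birational if $b\le r-2$.
\item[(U2)] If a constructible condition is satisfied by some ordering of a
general hyperplane section, then it is satisfied by all orderings of a general
hyperplane section.
\end{enumerate}
We also need two of the results quoted above.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{ps}}]\label{ps}
\leavevmode
\begin{enumerate}
\item If $r=2$, only finitely many points of $\PP^2$, on or off $C$, are not
uniform.
\item If $C$ has a filling family of dimension $r-1$ of base point free
decomposable pencils, then $C$ is rational.
\end{enumerate}
\end{thm}

The next three lemmas are of a classical nature. The first is the count of the
foci on a line of a congruence; compare \cite{ran}, and \cite{cms,ccm} for its
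use in questions of monodromy. The second is the finiteness of the Wronski map;
compare \cite{eh}.

\begin{lemma}\label{focal}
Let $Y\subset\PP(V)$ be closed of dimension at most $r-2$. The general line of
a filling family $\Sigma$ of dimension $r-1$ meets $Y$ in at most $r-1$ points.
\end{lemma}

\begin{proof}
The general line is not contained in $Y$. On a small analytic open subset of
$\Sigma$, its points of intersection with $Y$ are given by holomorphic maps
$[y_1],\dots,[y_n]$ to $Y$. For general $W$, the determinant of
$T_W\Sigma\to V/W$, $\tau\mapsto\tau(s)$, is a nonzero form of degree $r-1$ in
$s\in W$. The map $[y_i]$ has rank at most $r-2$, so $\tau(y_i)=0$ for some
$\tau\ne0$. Thus the form vanishes at each $y_i$.
\end{proof}

\begin{lemma}\label{finite}
Let $S\subset\C$ be a finite set. Up to automorphisms of $\PP^1$, there are
finitely many nonconstant maps $\phi:\C\to\PP^1$ of degree at most $d$ that are
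unramified outside $S$.
\end{lemma}

\begin{proof}
There are finitely many possible ramification divisors $R$, and for each of
them finitely many line bundles $A$ with $\omega_{\C}\otimes A^2\cong\OO(R)$.
The Wronskian $\bigwedge^2H^0(A)\to H^0(\omega_{\C}\otimes A^2)$ kills no
nonzero decomposable vector. It therefore induces a finite morphism on the
Grassmannian of pencils in $H^0(A)$, and the pencil of $\phi$ lies in the fibre
over $R$.
\end{proof}

Call a binary form \emph{singular} if it has a multiple zero on $\PP^1$.

\begin{lemma}\label{count}
Let $\Sigma$ be a family of pencils in $R_r$, each having exactly $n<\infty$
singular members. Then $\dim\Sigma\le n$. If each pencil has a singular member
vanishing at $\infty$, then $\dim\Sigma\le n-1$.
\end{lemma}

\begin{proof}
The base points of $W\in\Sigma$ are simple, and the singular members are the
branch points of $\pi_W$ and the images of the base points. Consider pencils
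together with an isomorphism $\PP(W)\cong\PP^1$; they depend on
$\dim\Sigma+3$ parameters. The positions of the singular members account for at
most $n$ of these. Once they are fixed, Riemann's existence theorem leaves
finitely many isomorphism classes of coverings, each with finitely many choices
of base points. It remains to identify the source with $\PP^1$. This takes
three parameters, and only two if $\infty$ has to lie over one of the $n$
given points.
\end{proof}

Base points can be removed from a filling family.

\begin{lemma}\label{base}
Let $\Sigma$ be a filling family of non-uniform pencils with base divisors of
degree $b$. Then $r-b\ge3$. If $B$ is a sum of $b$ general points, the pencils
of $\Sigma$ with base divisor $B$ include a family of dimension
$\dim\Sigma-b$ that is filling for $V(-B)$.
\end{lemma}

\begin{proof}
A general $s\in V$ belongs to some $W\in\Sigma$, and $B_W$ consists of $b$
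zeros of $s$ lying in an $(r-2)$-plane. Hence $b\le r-1$. By (U2), any $b$
zeros of $s$ form the base divisor of a pencil of $\Sigma$ containing $s$. Thus
$W\mapsto B_W$ dominates the $b$-th symmetric product of $\C$, and the lines in
its fibre over a general $B$ cover a dense subset of $\PP(V(-B))$. This fibre
has pure dimension $\dim\Sigma-b$, and one of its components is filling.

Now project $C$ from $r-2$ general points of $C$, birationally onto a plane
curve. If $b=r-2$, this curve has a filling family of non-uniform points. If
$b=r-1$, its general point is not uniform. Both contradict
Theorem~\ref{ps}(1).
\end{proof}

\begin{example}\label{three}
The following curves in $\PP^3$ have filling families of non-uniform lines
(cf.\ \cite[\S\S2,\,6]{ps}).

(1) The twisted cubic. A general binary cubic lies in a pencil spanned by two
cubes, and such a pencil has cyclic monodromy.

(2) A rational quartic, smooth or not. Here $V$ is the kernel of a linear form
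$\varphi\neq0$ on $R_4$. Write a general $F\in V$ as $AB$ with $A,B\in R_2$.
Then $\varphi(A^2)\varphi(B^2)\neq0$. Otherwise, by (U2) and continuity,
$\varphi(A^2)=0$ for every quadratic factor $A$ of every nonzero member of $V$.
This is impossible, as every nonzero $A\in R_2$ is such a factor and the
squares span $R_4$. So $F$ lies in the base point free decomposable pencil
$\langle AB,\ \varphi(B^2)A^2-\varphi(A^2)B^2\rangle\subset V$.

(3) The Barth--Moore sextic. The system $V$ in \eqref{eq:bm} is base point free
and birational. For $g_t=t^2+z-t^3z^2+tz^3$ one has
\[
g_t^2=(1-2t^5)z^2+(t^6+2t)z^4+t^2(z^6+2z)+t^4(1-2z^5).
\]
The points $[g_t^2]$ describe a nondegenerate curve in $\PP(V)=\PP^3$. Its
secant lines $\langle g_t^2,g_u^2\rangle$ form a filling family of decomposable
pencils.
\end{example}

\section{Filling families without simple branch points}\label{sec:nosimple}

The goal of this section is the following result.

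\begin{prop}\label{nosimple}
Let $\Sigma$ be a filling family of base point free pencils without simple
branch points. Then $C$ is a rational normal curve and $\dim\Sigma=r-1$.
\end{prop}

Let $S\subset\C$ be the finite set where $\C\to\PP^r$ is not an immersion. At a
general point $P$ the vanishing orders of $V$ are $0,1,\dots,r$. Let $s_P$ be a
generator of $V(-rP)$, and let $W_P=V(-(r-1)P)$ be the \emph{osculating
pencil}. We will degenerate the pencils of $\Sigma$ to $W_P$ and then apply the
next lemma.

\begin{lemma}\label{osc}
Suppose that, for general $P$, every ramification point of $\pi_{W_P}$ belongs
to $S$ or is a zero of $s_P$. Then $C$ is a rational normal curve.
\end{lemma}

\begin{proof}
Let $P$ vary in a small disc, choose $s_P$ holomorphic in $P$, and denote
derivatives in $P$ by a dot. For $j\le r$ the $j$-th derivative of $s_P$
vanishes at $P$ to order exactly $r-j$. Hence
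$W_P=\langle s_P,\dot s_P\rangle$, and the sections $s_P$ span $V$. After
shrinking the disc we have $\dv(s_P)=\sum\mu_iQ_i(P)$, with distinct points
$Q_i(P)$ depending holomorphically on $P$. No $Q_i$ is constant, since $V$ has
no base points, so we may assume that all $\dot Q_i$ are nowhere zero.

The map $\pi_{W_P}$ is given by the function $f_P=\dot s_P/s_P$. Its poles are
the points $Q_i(P)$, and they are simple. By hypothesis, then, $f_P$ is
unramified outside $S$. By Lemma~\ref{finite} there is a rational function
$\phi$ such that $f_P$ is a M\"obius transform of $\phi$ for uncountably many
$P$. For these $P$, and hence for all $P$ in the disc, $\sum Q_i(P)$ is the
fibre of $\phi$ over $t=\phi(P)$. We may assume $t\neq\infty$. Taking $\phi$ as
local coordinate at $Q_i(P)$, we see that the principal part of $f_P$ there is
$-\mu_i\dot t/(\phi-t)$. When $f_P$ is a function of $\phi$, this cannot depend
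on $i$. So all the $\mu_i$ are equal to $\ord_Ps_P=r$, and
$\dv(s_P)=r\,\phi^*(t)$.

The ratios of the sections $s_P$ therefore lie in $\CC(\phi)$. As they span the
birational system $V$, we get $\deg\phi=1$ and $d=r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nosimple}]
Suppose we know that $C$ is a rational normal curve. Each branch point of
$\pi_W$ absorbs at least $2$ of the total ramification $2r-2$, so there are at
most $r-1$ of them, and $\dim\Sigma=r-1$ by Lemma~\ref{count}. It is thus
enough to verify the hypothesis of Lemma~\ref{osc}, and for this we may assume
$\dim\Sigma=r-1$.

The sections with a multiple zero outside $S$ lie on the irreducible dual
hypersurface $C^*\subset\PP(V)$. The divisor of a general point of $C^*$ has
one double point and is otherwise reduced (see \cite[\S2]{ps}). So there is a
closed set $Y\subset\PP(V)$ of dimension at most $r-2$ with this property: if a
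member of a pencil of $\Sigma$ has a multiple zero outside $S$, then it belongs
to $Y$. By Lemma~\ref{focal} we may assume that every line of $\Sigma$ meets
$Y$ in at most $r-1$ points.

\smallskip
\emph{Step 1: the limit family.}
Fix a general $P$, a local coordinate $z$ centred at $P$, and a local
trivialization of $\OO(1)$. There is a basis $e_0,\dots,e_r$ of $V$ with
$e_j=z^j+O(z^{r+1})$. Thus $[e_r]=[s_P]$ and
$W_P=\langle e_{r-1},e_r\rangle$. For $\eps\ne0$ define an isomorphism
\[
g_\eps:V\to R_r,\qquad e_j\mapsto\eps^jz^j .
\]
If $\eps_\nu\to0$ and $g_{\eps_\nu}(s_\nu)\to q$, then
$s_\nu(\eps_\nu z)\to q(z)$ uniformly on compact sets, because
$\eps^{-j}e_j(\eps z)=z^j+O(\eps)$.

Let $\Sigma_0$ be the fibre over $0$ of the closure of
$\{(g_\eps W,\eps):W\in\Sigma,\ \eps\neq0\}$, and define $Y_0\subset\PP(R_r)$
in the same way. Then $\dim\Sigma_0\le r-1$ and $\dim Y_0\le r-2$. By
compactness the lines of $\Sigma_0$ cover $\PP(R_r)$. So $\Sigma_0$ has a
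filling component $\Sigma'$, necessarily of dimension $r-1$. Let $W'$ be a
general member of $\Sigma'$; it contains a nonsingular form. Choose
$W_\nu\in\Sigma$ and $\eps_\nu\to0$ with $g_{\eps_\nu}W_\nu\to W'$.

\smallskip
\emph{Step 2: if $0\ne y\in W'$ has a multiple zero $z_0\ne\infty$, then $[y]$
is a limit of points $[g_{\eps_\nu}y_\nu]$ with
$[y_\nu]\in\PP(W_\nu)\cap Y$.}
Complete $y$ to a basis $y,q$ of $W'$, and choose $u_\nu,s_\nu\in W_\nu$ whose
images under $g_{\eps_\nu}$ tend to $y,q$. Take a closed disc around $z_0$
containing no other zero of $y$. For small $\lambda$ and large $\nu$, the
function $(u_\nu+\lambda s_\nu)(\eps_\nu z)$ has exactly $\ord_{z_0}y$ zeros in
the disc. Their discriminant $\delta_\nu(\lambda)$ is holomorphic, and
converges uniformly to the corresponding discriminant $\delta(\lambda)$ for
$y+\lambda q$. Now $\delta(0)=0$, and $\delta\not\equiv0$ because $W'$ contains
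a nonsingular form. By Hurwitz's theorem $\delta_\nu$ has a zero
$\lambda_\nu\to0$. The section $y_\nu=u_\nu+\lambda_\nu s_\nu$ has a multiple
zero near $P$, hence outside $S$. So $[y_\nu]\in Y$.

\smallskip
\emph{Step 3: $W_\nu\to W_P$, and all points of $\PP(W_\nu)\cap Y$ tend to
$[e_r]$.}
By Step 2 the singular members of $W'$ lie in $Y_0\cup\PP(R_{r-2})$. By
Lemma~\ref{focal} there are at most $r-1$ of them. Since $\dim\Sigma'=r-1$,
Lemma~\ref{count} shows that there are exactly $r-1$, and that none vanishes at
$\infty$. In other words, they are all polynomials of degree exactly $r$.

In particular $W'\cap R_{r-2}=0$. Hence $g_{\eps_\nu}W_\nu$ has a bounded basis
congruent to $z^r,z^{r-1}$ modulo $R_{r-2}$, and $W_\nu$ has a basis
$e_r+O(\eps_\nu)$, $e_{r-1}+O(\eps_\nu)$. This proves the first assertion.

Apply Step 2 to each singular member of $W'$. For large $\nu$ we obtain $r-1$
distinct points $[y_\nu]$ of $\PP(W_\nu)\cap Y$, and so they are all the points
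of this set. For each of them $g_{\eps_\nu}y_\nu$ tends to a polynomial of
degree $r$, which forces $[y_\nu]\to[e_r]$.

\smallskip
\emph{Step 4.}
Suppose that $f=e_{r-1}/e_r$ has a critical point $x\notin S$ with
$e_r(x)\ne0$. Since $W_\nu\to W_P$, Hurwitz's theorem gives members of $W_\nu$
that converge to $e_{r-1}-f(x)e_r$ and have multiple zeros converging to $x$.
They lie in $Y$ for large $\nu$ and do not tend to $[e_r]$, against Step 3. So
Lemma~\ref{osc} applies.
\end{proof}

\section{Filling families of decomposable subspaces}\label{sec:dec}

The Hessian of a binary quartic $F$ is, up to a constant factor, the quartic
\[
H(F)=4FF''-3F'^2 .
\]
We say that a pencil in $R_4$ is \emph{Hessian} if it contains the Hessian of
each of its members. This condition is closed and does not depend on the
coordinate. When $\C=\PP^1$, we write $V(-D)=q_DV_D$, where $q_D$ is an
equation of $D$ and $V_D\subset R_{d-\deg D}$.

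\begin{prop}\label{dec}
Let $r\ge3$, and let $\Sigma$ be a filling family of base point free
decomposable pencils. Then $\C=\PP^1$, the degree $d=2m$ is even, and the
general pencil of $\Sigma$ is spanned by two squares. Moreover:
\begin{enumerate}
\item $d-r$ is $0$, $1$ or $3$;
\item if $d=r$, then $\dim\Sigma\le r$;
\item if $d>r$, then $\dim\Sigma=r-1$ and the closure of $\Sigma$ is determined
by $C$;
\item if $d=r+3$, then $r=2k+1$, and $V_{2Q_1+\dots+2Q_k}$ is a Hessian pencil
for general points $Q_1,\dots,Q_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We will twice use the following remark. In a set of at least five points of
$\CC$, the relation
\begin{equation}\label{eq:cross}
\left(\frac{(x-p')(y-p)}{(x-p)(y-p')}\right)^{2}=1
\end{equation}
cannot hold for all distinct $p,p',x,y$. Indeed, a cross ratio of distinct
points is not $1$, so it would always be $-1$, and $y$ would be determined by
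$p,p',x$.

\smallskip
\emph{Step 1: the outer map has degree two.}
By Theorem~\ref{ps}(2), $\C=\PP^1$. For general $W\in\Sigma$ write
$\pi_W=\beta\circ\alpha$, where $\alpha,\beta:\PP^1\to\PP^1$ have fixed degrees
$a,b\ge2$. Suppose $b\ge3$. Then the zeros of a general $F\in V$ contain three
disjoint sets $E_1,E_2,E_3$ of $a$ points such that $q_{E_1}/q_{E_2}$ is
constant on $E_3$, namely three fibres of $\alpha$. By (U2) the same holds for
any three disjoint sets of $a$ zeros of $F$. Exchange $p\in E_1$ with
$p'\in E_2$, and evaluate both quotients at $x,y\in E_3$. We find
\eqref{eq:cross} for any four of the $d\ge6$ zeros of $F$, a contradiction.

So $b=2$ and $d=2m$. The members of $W$ at the two branch points of $\beta$ are
squares. Pencils spanned by two squares depend on $2m$ parameters, which gives
(2).

If $F=AB$ is the factorization of $F\in W$ into two distinct fibres of
$\alpha$, then
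\begin{equation}\label{eq:W}
W\subset V\cap\langle A^2,AB,B^2\rangle .
\end{equation}
By (U2), every factorization of a general $F\in V$ into two forms of degree $m$
arises in this way. Every factorization of an arbitrary nonzero member of $V$
is a limit of these, by continuity of the roots. Therefore, for $A,B\in R_m$,
\begin{equation}\label{eq:star}
AB\in V\ \Longrightarrow\ A^2\text{ and }B^2\text{ are linearly dependent
modulo }V.
\end{equation}

\smallskip
\emph{Step 2: projection from tangent lines.}
Let $k=\lfloor r/2\rfloor$, let $D=Q_1+\dots+Q_k$ be general, and set
$V'=V_{2D}\subset R_{2m'}$, where $m'=m-k$. General double points impose
independent conditions on a linear series in characteristic zero. So
$\dim V'=r+1-2k$, which is $1$ for even $r$ and $2$ for odd $r$. Applying
\eqref{eq:star} to $q_DA$ and $q_DB$, we see that $V'$ also satisfies
\eqref{eq:star}.

We claim that the general member of $V'$ is nonsingular. The pairs $(D,F)$,
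with $D$ general and $0\ne F\in V(-2D)$, form a smooth variety of dimension
$r+1-k$. It maps to $V$ with finite fibres, so the differential at a general
point is injective. Near such a point the multiplicities of the zeros of $F$
are constant. Hence every section in the image of the differential vanishes to
order at least $\ord_xF-1$ at each zero $x$ of $F$. If $F/q_D^2$ had a multiple
zero $x$, this image would lie in $V(-D-x)$. But that space has dimension $r-k$
by (U1). This proves the claim.

\smallskip
\emph{Step 3: the possible degrees.}
If $m'=0$, then $d=r$. Assume $m'\ge1$. Let $F\in V'$ be general, and let
$F=AB$ be any factorization with $A,B\in R_{m'}$. As $A$ and $B$ are coprime,
$A^2$, $AB$, $B^2$ are linearly independent. By \eqref{eq:star} we must have
$\dim V'=2$, so that $r=2k+1$, $d-r=2m'-1$, and
\begin{equation}\label{eq:V'}
V'=\langle AB,\ \lambda A^2+\mu B^2\rangle,\qquad(\lambda,\mu)\ne(0,0).
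\end{equation}

Suppose $m'\ge2$. The base divisor of $V'$ is zero if $\lambda\mu\neq0$, and is
$\dv A$ or $\dv B$ otherwise. Exchanging a zero of $A$ with a zero of $B$ gives
a factorization in which neither of these two divisors occurs. So $V'$ has no
base points, and $\lambda\mu\ne0$ for every factorization. Fix $G\in V'$
independent of $F$. By \eqref{eq:V'}, for every factorization and any two zeros
$x,y$ of $B$,
\begin{equation}\label{eq:G}
G(x)/G(y)=A(x)^2/A(y)^2 .
\end{equation}
If $m'\ge3$, exchange a zero $p$ of $A$ with a third zero $p'$ of $B$. The left
side of \eqref{eq:G} does not change, and we obtain \eqref{eq:cross} for any
four of the $2m'\ge6$ zeros of $F$, a contradiction. So $m'\le2$, which is (1).

If $m'=2$, then $F'(x)/F'(y)=-A(x)/A(y)$. By \eqref{eq:G}, the values of $G$ at
the four zeros of $F$ are proportional to those of $F'^2$, that is, to those of
$H(F)$. Hence $H(F)\in\langle F,G\rangle$, which is (4).

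\smallskip
\emph{Step 4: uniqueness.}
Let $d>r$. Since $\dim V'=2$, the forms $(q_DA)^2$ and $(q_DB)^2$ of Step 3 are
not both in $V$. By (U2) and continuity, $A^2$ and $B^2$ are not both in $V$
for any factorization $AB$ of a general member of $V$. So equality holds in
\eqref{eq:W}. A general $F\in V$ then lies in finitely many pencils of
$\Sigma$, and these are precisely the pencils
$V\cap\langle A^2,AB,B^2\rangle$ with $AB=F$. This proves (3).
\end{proof}

\section{Rational curves whose osculating pencils are Hessian}
\label{sec:sextic}

\begin{prop}\label{sextic}
Let $C\subset\PP^r$ be a rational curve of degree $r+3$, with $r\ge3$. Suppose
that $V_{(r-1)P}$ is a Hessian pencil for general $P$. Then $r=3$ and $C$ is
projectively equivalent to the Barth--Moore sextic.
\end{prop}

We will show that the fourth transvectant of the Wronskian of $V$ with itself
is zero. Classically, the nondegenerate forms with this property are those of
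the tetrahedron, the octahedron and the icosahedron; see
\cite[Proposition 5.1]{sw}. We include the short argument for the part of this
fact that we need.

\begin{proof}
Fix any affine coordinate $z$, put $x=z-P$, and normalize
\[
s_P=x^r(1+a_1x+a_2x^2+a_3x^3),
\]
where the $a_i$ are rational functions of $P$. The pencil $V_{(r-1)P}$ is
spanned by $F=x^{1-r}s_P$ and $G=-x^{1-r}\,\partial s_P/\partial P$. We compute
\begin{align*}
F&=x+a_1x^2+a_2x^3+a_3x^4,\\
G&=r+(r+1)a_1x+\big((r+2)a_2-a_1'\big)x^2\\
 &\qquad+\big((r+3)a_3-a_2'\big)x^3-a_3'x^4,\\
H(F)&=-3-4a_1x+(6a_2-4a_1^2)x^2\\
 &\qquad+(24a_3-4a_1a_2)x^3+(8a_1a_3-3a_2^2)x^4 .
\end{align*}
The form $3G+rH(F)$ belongs to the pencil and vanishes at $x=0$, so it is a
multiple of $F$. The coefficient of $x$ shows that it equals $(3-r)a_1F$. The
other coefficients give
\begin{equation}\label{eq:ode}
\begin{aligned}
a_1'&=(3r+2)a_2-(r+1)a_1^2,\\
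a_2'&=(9r+3)a_3-(r+1)a_1a_2,\\
a_3'&=(3r-1)a_1a_3-ra_2^2 .
\end{aligned}
\end{equation}

Let $w$ be the Wronskian of $V$. It is a binary form of degree
$n=(r+1)(d-r)=3r+3$. Computing it with a basis $x^j+O(x^{r+1})$, $0\le j\le r$,
one finds $w'/w=(r+1)a_1$. So \eqref{eq:ode} becomes
\begin{gather*}
(wa_1)'=(n-1)wa_2,\qquad (wa_2)'=3(n-2)wa_3,\\
(wa_3)'=rw\,(4a_1a_3-a_2^2).
\end{gather*}
Therefore
\begin{equation}\label{eq:a}
a_1=\frac{3w'}{nw},\quad a_2=\frac{3w''}{n(n-1)w},\quad
a_3=\frac{w'''}{n(n-1)(n-2)w},
\end{equation}
and
\begin{multline}\label{eq:trans}
n(n-1)\,ww''''-4(n-1)(n-3)\,w'w'''\\
+3(n-2)(n-3)\,w''^2=0 .
\end{multline}
Since the sections $s_P$ span $V$, \eqref{eq:a} shows that $w$ determines $V$.

At a point of $\PP^1$ where $V$ has vanishing orders $0=o_0<\dots<o_r\le r+3$,
the order of $w$ is $\sum(o_j-j)\le3r=n-3$. Place a zero of $w$ at $z=0$, and
let $\mu$ be its order. The coefficient of $z^{2\mu-4}$ in \eqref{eq:trans}
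gives
\[
6\mu(\mu-1)(\mu-n)(\mu-n+1)=0,
\]
so $\mu=1$. After a M\"obius transformation fixing $0$ we can remove the term
in $z^2$, and write
\[
w=z+\sum_{j\ge2}c_jz^{j+1}.
\]
The $c_j$ are not all zero, or else $w$ would have order $n-1$ at $\infty$. For
$j\ge2$, the coefficient of $z^{j-2}$ in \eqref{eq:trans} expresses
\begin{equation}\label{eq:rec}
(n-1)(j+1)j(j-1)\big(n(j-6)+12\big)\,c_j
\end{equation}
as a linear combination of the products $c_ic_{j-i}$ with $2\le i\le j-2$, with
coefficients depending only on $n,i,j$. For the least $j$ with $c_j\neq0$ we
get $n(6-j)=12$. As $n\ge12$, this forces $n=12$ and $j=5$. In particular
$r=3$.

Rescale $z$ and $w$ so that $c_5=1$. Then \eqref{eq:rec} determines all the
$c_j$. So up to projective equivalence at most one curve satisfies the
hypothesis. The Barth--Moore sextic satisfies it, by Example~\ref{three}(3) and
Proposition~\ref{dec}(4).
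\end{proof}

\section{Curves admitting a filling family, and families of codimension two}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{filling}]
Let $\Sigma$ be a filling family of non-uniform pencils, with base divisors of
degree $b$. Let $B$ be a sum of $b$ general points. By Lemma~\ref{base} and
(U1), $V(-B)$ maps $\C$ birationally onto a curve $C_1\subset\PP^{r-b}$ of
degree $d-b$, with $r-b\ge3$. Moreover $\Sigma$ induces a filling family
$\Sigma_1$ of base point free pencils on $C_1$, of dimension $\dim\Sigma-b$.

Suppose the pencils are indecomposable. By \eqref{eq:dich} they have no simple
branch point. Proposition~\ref{nosimple}, applied to $\Sigma_1$, gives $d=r$
and $\dim\Sigma=r-1$.

Suppose they are decomposable. By Proposition~\ref{dec}, $C$ is rational and
$d-r\in\{0,1,3\}$. Also $\dim\Sigma\le r$ if $d=r$, and $\dim\Sigma=r-1$
otherwise. If $d=r+3$, then $V_D$ is a Hessian pencil for general $D$ of the
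form $B+2Q_1+\dots+2Q_k$, where $b+2k=r-1$. Let $D$ tend to $(r-1)P$, with $P$
general. Since $V_{(r-1)P}$ has dimension two, it is the limit of the pencils
$V_D$, and so it is Hessian. By Proposition~\ref{sextic}, $C$ is the
Barth--Moore sextic.

Conversely, the curves in the list with $r=3$ have filling families by
Example~\ref{three}. Let $C$ be rational of degree $r$ or $r+1$ with $r>3$, let
$s\in V$ be general, and let $B$ consist of $r-3$ zeros of $s$. Then $V(-B)$
defines a twisted cubic or a rational quartic in $\PP^3$, and $s$ is a general
member of $V(-B)$. So $s$ lies in a non-uniform pencil. The non-uniform locus
is constructible, hence a finite union of families, and one of them must be
filling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Here $\dim\Sigma=2r-4$. Let $Z\subset\PP(V)$ be the union of the lines of
$\Sigma$. If $\dim Z\le r-1$, the lines through a general point of $Z$ depend
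on at least $r-2$ parameters, so they sweep out $Z$, and $\dim Z=r-1$. Being a
cone with vertex at its general point, $Z$ is a hyperplane. Hence
$\Sigma=\sigma(x)$ for a point $x\in\PP^r$. If projection from $x$ were
birational, the general member of $\sigma(x)$ would be uniform, by the uniform
position principle for the projected curve. So we are in case (1).

Otherwise $\Sigma$ is filling, and Theorem~\ref{filling} gives $2r-4\le r$.

If $r=4$, then $\dim\Sigma=r$, so $C$ is the rational normal quartic and the
general pencil is decomposable. It then has degree four, hence no base points,
and it is spanned by two squares. Such pencils form one family of dimension
four.

If $r=3$, the curves are those listed in (2), and the general pencil has no
base points by Lemma~\ref{base}. For the twisted cubic it has no simple branch
point, so it is spanned by two cubes. For the other curves it is decomposable,
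and $\Sigma$ is unique by Proposition~\ref{dec}(3). Existence was seen in
Example~\ref{three}.
\end{proof}

\section{Large families of non-uniform subspaces lie in Schubert cycles}
\label{sec:main}

Call a pencil $W$ \emph{essential} if every $U$ with $W\subset U\subset V$ and
$\dim U\ge3$ is birational. This is a constructible condition; it says that the
corresponding $(r-2)$-plane contains no non birational subspace. We bound
separately the families of essential pencils and the others.

\begin{prop}\label{inessential}
Let $\Sigma$ be a family of pencils that are not essential. Then either
$\Sigma\subset\sigma(M)$ for some non birational $M$, or $\dim\Sigma\le r$.
\end{prop}

\begin{proof}
The maximal non birational subspaces $U\subset V$ of given dimension form a
constructible subset of a Grassmannian. So there is an irreducible locally
closed set $T$ of such subspaces, of some dimension $\rho+1\ge3$, such that the
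general $W\in\Sigma$ is contained in a member of $T$. If $T$ is a point we have
the first alternative, so assume $\dim T>0$. Since
$\dim\Sigma\le\dim T+2\rho-2$, it suffices to prove
\begin{equation}\label{eq:goal}
\dim T+\rho-2\le r-\rho .
\end{equation}

Let $U\in T$ be general, let $K=K_U$, and let
$\TT\subset\operatorname{Hom}(U,V/U)$ be the tangent space to $T$. Dividing by
an element of $U$, we regard $V$ as a space of rational functions, with
$1\in U\subset K$. By maximality $U=V\cap K$. Thus $V/U$ embeds in the
$K$-vector space $\CC(\C)/K$.

\smallskip
\emph{Claim. There is a $K$-basis of $\CC(\C)/K$ in which the $i$-th component
of each $\tau\in\TT$ has the form
\[
\tau_i(u)=a_iu+\xi_i(u).
\]
Here $a_i\in K$, and $\xi_i$ belongs to a complex vector space of derivations
of $K$ that has dimension at most two and does not depend on $\tau$.}
\smallskip

For $t\in T$ near the point $0$ corresponding to $U$, let
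$\alpha_t:\C\to X_t$ be the map onto the smooth curve with function field
$K_{U_t}$. If $X_t$ is rational, we can identify it with $\PP^1$,
holomorphically in $t$. If not, we can take $\alpha_t$ constant. Indeed
$\CC(\C)$ has only countably many subfields of positive genus: use the theorem
of de Franchis in genus at least two, and the countability of the algebraic
subgroups of the Jacobian in genus one.

In both cases a local frame of $U_t$ has the form
$h_t\cdot(u_{j,t}\circ\alpha_t)$, where $h_0=1$ and the $u_{j,t}$ are rational
functions on $X=X_0$. Differentiating along $\tau$ we get
\[
\tau(u)\equiv\dot h\,u+du(\dot\alpha)\pmod K,\qquad
\dot\alpha\in H^0(\C,\alpha_0^*T_X).
\]
If $\alpha_t$ is constant, the claim holds in any basis, with $\xi_i=0$. If
$X=\PP^1$, consider $E=\alpha_{0*}\OO_{\C}/\OO_{\PP^1}$. This is a vector
bundle without sections, with generic fibre $\CC(\C)/K$. Write it as a sum of
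line bundles $E_i$ of negative degree, and choose the basis accordingly. Then
$\xi_i$ is the component of $\dot\alpha$ in $H^0(E_i\otimes T_{\PP^1})$, a
space of dimension at most two. This proves the claim.

Since $U$ contains $1$ and a nonconstant function, $a_i$ and $\xi_i$ are
determined by $\tau_i$. Put
\begin{align*}
\TT_i&=\{\tau_i:\ \tau\in\TT,\ \tau_1=\dots=\tau_{i-1}=0\},\\
V_i&=\{v_i:\ v\in V/U,\ v_1=\dots=v_{i-1}=0\}\subset K.
\end{align*}
Then $\sum\dim\TT_i=\dim T$, $\sum\dim V_i=r-\rho$, and
$\TT_i(U)\subset V_i$. As $\rho\ge2$ and some $\TT_i$ is nonzero,
\eqref{eq:goal} will follow from
\[
\TT_i\ne0\ \Longrightarrow\ \dim V_i\ge\dim\TT_i+\rho-2 .
\]
Let $A\subset K$ be the subspace of $\TT_i$ on which $\xi_i=0$. It has
codimension at most two in $\TT_i$. If $A\ne0$, the span of $A\cdot U$ has
dimension at least $\dim A+\rho$. This is Hopf's inequality, and is seen here
by comparing orders of vanishing at a point of $X$. If $A=0$, then
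$\dim\TT_i\le2$. A nonzero operator of order one on $K$ has kernel of dimension
at most one, so $\dim V_i\ge\rho$. In both cases the inequality holds.
\end{proof}

\begin{prop}\label{essential}
Let $\Sigma$ be a family of essential non-uniform pencils, of dimension
$k\ge r$. Then its general member is indecomposable, and $4k\le6r-9$.
\end{prop}

\begin{proof}
Let $J=\{(W,[s]):W\in\Sigma,\ 0\ne s\in W\}$, and let $Z$ be the closure of its
image in $\PP(V)$. Fix a general point $(W,[s])$ of $J$. Then $[s]$ is not a
branch point of $\pi_W$. The variety $\Sigma_s$ of pencils of $\Sigma$
containing $s$ is smooth at $W$, of dimension $p=k+1-\dim Z\ge1$.

Suppose the pencils are decomposable. Write $\pi_W=\beta\circ\alpha$ with
$\alpha:\C\to X$ and both degrees at least two, and let $K=\alpha^*\CC(X)$.
The space $V\cap sK$ contains $W$ and is not birational, so it equals $W$. If
$X$ is rational, $K$ is determined by two distinct fibres of $\alpha$, and
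$\dv(s)$ contains two such fibres. If $X$ is not rational, $K$ belongs to a
countable set. The same applies to all pencils of $\Sigma_s$ near $W$, so there
are only countably many of them. This contradicts $p\ge1$.

Hence the pencils are indecomposable, and have no simple branch point by
\eqref{eq:dich}. As $k\ge r$, Theorem~\ref{filling} shows that $\Sigma$ is not
filling. So
\begin{equation}\label{eq:p}
p\ge k-r+2 .
\end{equation}

Identify the tangent space to $\Sigma_s$ at $W$ with $N/W$, where
$W\subset N\subset V$ and $\dim N=p+2$. Thus $N$ consists of the derivatives
$\dot u$ at $t=0$ of the holomorphic arcs $W_t=\langle s,u_t\rangle$ in
$\Sigma_s$ with $W_0=W$. Since $W$ is essential, $N$ is birational. Along such
an arc the base divisor has constant degree and is contained in $\dv(s)$, so it
is constant. Hence the base divisor of $N$ is $B_W$.

Put $f_t=u_t/s$ and $g=\dot u/s$. The ramification type being constant, the
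ramification points $P(t)$ of $f_t$ move holomorphically and keep their
indices, and those in a common fibre stay in a common fibre. None of them is a
pole. There is no simple branch point, so for each of them one of two things
happens.
\begin{enumerate}
\item Its index is at least three. Differentiating $f_t'(P(t))=0$ and using
$f_0''(P)=0$, we get $g'(P)=0$.
\item There is a second ramification point $Q(t)$ with $f_t(P(t))=f_t(Q(t))$.
Differentiating, we get $g(P)=g(Q)$.
\end{enumerate}
These relations hold for all $g\in N/s$. So the map defined by $N$ fails to be
immersive, or fails to be injective, at every ramification point of $\pi_W$.

A general three dimensional subspace $N_0\subset N$ therefore has the following
properties: it is birational, its base divisor is $B_W$, and the plane curve it
defines is singular at the image of every ramification point of $\pi_W$. Let
$\Gamma$ be the constructible set of all pairs $(W,N_0)$, with $W\in\Sigma$ and
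$N_0\subset V$ of dimension three, that have these properties. We have just
shown that $\dim\Gamma\ge k+3(p-1)$.

On the other hand, $N_0$ determines $B_W$ and a finite set outside which
$\pi_W$ is unramified. By Lemma~\ref{finite}, it determines $W$ up to finitely
many choices. Hence
\[
k+3(p-1)\le\dim\Gamma\le3(r-2).
\]
Together with \eqref{eq:p}, this gives $4k\le6r-9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After shrinking $\Sigma$, either all of its pencils are essential or none is.
Both bounds then follow from Propositions~\ref{inessential}
and~\ref{essential}.

Let $r\ge5$. A component of codimension at most $r/2$ has dimension at least
$(6r-8)/4$, which exceeds both $r$ and $(6r-9)/4$. So it is contained in
$\sigma(M)$ for some non birational $M$. The general member of any such cycle
is not uniform. Hence the component equals $\sigma(M)$, the subspace $M$ is
minimal, and $2\dim M+2\le r/2$.

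Conversely, let $M$ be minimal with $\dim M\le r/4-1$. Then $\sigma(M)$ lies in
a component of codimension at most $r/2$. This component is $\sigma(M')$ for a
non birational $M'\subset M$, and so $M'=M$.
\end{proof}

\section{Examples of large families not contained in a Schubert cycle}
\label{sec:ex}

\begin{example}
Let $C$ be the rational normal curve of degree $r\ge4$. The pencils
\[
h\,\langle A^2,B^2\rangle,\qquad A,B\in R_2,\quad h\in R_{r-4},
\]
with $A,B,h$ general, are decomposable and form a family of dimension $r$. They
span $R_r$, so the corresponding $(r-2)$-planes have no common point. Thus the
bound $r$ in Theorem~\ref{main} cannot be lowered.
\end{example}

\begin{example}
Mestre \cite{mestre} showed that a general polynomial of odd degree $r$ lies in
a pencil whose Wronskian is a square. These pencils have monodromy contained in
the alternating group, and they form a filling family for the rational normal
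curve. Proposition~\ref{nosimple} shows that no other curve has a filling
family of base point free pencils with monodromy in the alternating group.
\end{example}

\begin{example}
Families of dimension $r-2$ occur in every genus. Let $f:X\to\PP^1$ be any
non-uniform covering by a smooth curve, and choose $y$ with
$\CC(X)=\CC(f,y)$. For $r=a+b+1$ with $a,b\ge1$, the system
\[
V=\langle1,f,\dots,f^a,\ y,yf,\dots,yf^b\rangle
\]
maps $X$ birationally onto a nondegenerate curve in $\PP^r$. For nonzero $h$ in
the span of $1,\dots,f^{a-1},y,\dots,yf^{b-1}$, the pencil
$h\langle1,f\rangle$ defines the covering $f$. These pencils form a family of
dimension $r-2$, and they span $V$. So no restriction on the genus or on the
monodromy group can bring the bound of Theorem~\ref{main} below $r-2$.
\end{example}

\end{document}
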